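\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}

\title{A Short Proof of Fast Convergence for\\ Distributed Selfish Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ selfish tasks be placed on $n$ identical resources. In every round
each task inspects a random resource, and may move there if it would gain by
doing so. Berenbrink, Friedetzky, Goldberg, Goldberg, Hu and Martin proved
that their protocol for this setting reaches a Nash equilibrium in expected
time $O(\log\log m+n^4)$. We give a short, self-contained proof of this
theorem, which yields the better bound $O(\log\log m+n^2)$. It compares the
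potential before and after a round, one pair of resources at a time, and needs
no stopping-time argument. One further lemma improves the bound to
$O(\log\log m+n\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Imagine a large number of users who share a few identical servers. A user who
notices a quieter server would like to switch to it, but others may be making
the same decision at the same moment, and together they could overload it. A
sensible compromise is to switch with a probability equal to the relative
saving.

Berenbrink, Friedetzky, Goldberg, Goldberg, Hu and Martin~\cite{bfgghm} turned
this rule into the protocol of Figure~\ref{fig:prot}, in which the users are
called \emph{tasks} and the servers \emph{resources}. Their main theorem says
that, with $m$ tasks and $n$ resources, the loads become perfectly balanced
after $O(\log\log m+n^4)$ rounds in expectation. The purpose of this paper is
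to give a simpler proof of that theorem.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.85\linewidth}
Let $x_1,\ldots,x_n$ be the loads at the start of the round. All tasks act
simultaneously and independently. A task on resource $i$ does the following.
\begin{enumerate}\itemsep0pt
\item Sample $j$ uniformly from $\{1,\ldots,n\}$.
\item If $x_i-x_j\ge2$, migrate to $j$ with probability $1-x_j/x_i$.
      In all other cases, stay on $i$.
\end{enumerate}
\end{minipage}}
\caption{One round of the protocol of~\cite{bfgghm} (the version without
neutral moves).}
\label{fig:prot}
\end{figure}

\subsection{Related Work}\label{sec:related}

The closest work is~\cite{bfgghm} itself, and we know of no other proof of its
main theorem. That proof uses a quadratic potential $\Phi$, a rescaling of
Rosenthal's~\cite{rosenthal}, and has four parts. First, a square-root
recurrence brings $\E[\Phi]$ down to $O(n)$ in $O(\log\log m)$ rounds. Second,
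$\Phi$ is shown to be a supermartingale, by expanding a polynomial in five
variables when the loads are close together and by induction on $n$ when they
are not. Third, $\Phi$ is shown to change with probability $\Omega(n^{-2})$ in
each round before equilibrium. Fourth, these facts are combined by truncating
$\Phi$, applying optional stopping twice, and restarting after failures. The
same paper gives lower bounds of $\Omega(\log\log m)$ for $n=2$ and
$\Omega(n)$ for $m=n$.

We take from~\cite{bfgghm} the potential, the calculation of the mean and
variance of a load, and the idea of a square-root recurrence. Our
Lemma~\ref{lem:escape} also shares with the third part of that proof the
device of fixing almost all the random choices in a round. We prove everything
that we use.

Later papers treat different protocols. Berenbrink, Friedetzky, Hajirasouliha
and Hu~\cite{bfhh} give one that balances identical tasks in expected time
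$O(\log m+n\log n)$. Berenbrink, Hoefer and Sauerwald~\cite{bhs} and Adolphs
and Berenbrink~\cite{ab} study networks, with damped migration probabilities.
They bound the expected drop in potential by a sum over edges, and reach
equilibrium through a strict drop in every round; on the complete graph this
last phase takes $O(n^2)$ rounds in~\cite{ab}. Our argument is in the same
spirit. However, those bounds are logarithmic in $m$, and without damping the
expected drop can be arbitrarily small even when $n=2$. Even-Dar and
Mansour~\cite{em} obtain time $O(\log\log m+\log n)$ when tasks know whether
their resource is overloaded. For a survey of these and related processes,
see~\cite{bklm}.

\subsection{Overview of our results}

Section~\ref{sec:upper} contains the whole proof of the main theorem, with
$n^2$ in place of $n^4$. We write both the potential and a bound on its next
expected value as sums over pairs of resources. Comparing the two sums term by
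term replaces the polynomial expansion and the induction of~\cite{bfgghm}. It
also shows more: away from equilibrium the expected drop is $\Omega(1/n)$,
unless the loads take exactly two values that differ by two. A parity argument
shows that the process leaves such states with constant probability. The
theorem then follows by summing a telescoping series and a geometric series.

Section~\ref{sec:sharper} is not needed for the main theorem. It reads a
little more from the same comparison and obtains $O(\log\log m+n\log n)$.

\section{Notation}\label{sec:notation}

An \emph{assignment} is a vector $x=(x_1,\ldots,x_n)$ of non-negative integer
loads with sum $m$. The \emph{gap} of a pair of resources $\{i,j\}$ is
$|x_i-x_j|$, and $x$ is a \emph{Nash equilibrium} if no gap exceeds~$1$. We
assume $m,n\ge2$, since otherwise every assignment is an equilibrium. Let
$X(t)$ be the assignment after $t$ rounds, where $X(0)$ is arbitrary, and let
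$T$ be the first time at which $X(t)$ is an equilibrium. No task moves after
time~$T$. We write $\lg$ for $\log_2$.

When an assignment $x$ is fixed, $X'$ denotes the random result of one round
started from~$x$, $n_k$ is the number of resources with load $k$ in $x$, and
$N_g$ is the number of unordered pairs with gap $g$ in $x$. In particular,
$N_1=\sum_k n_kn_{k+1}$. With $\mu=m/n$, the potential is
$\Phi(x)=\sum_i(x_i-\mu)^2\le m^2$. The usual formula for a variance in terms
of pairwise differences gives
\begin{equation}\label{eq:pairs}
 n\,\Phi(x)=\sum_{i<j}(x_i-x_j)^2=\sum_k n_kn_{k+1}+\sum_{g\ge2}g^2N_g .
\end{equation}

\section{Upper bound on convergence time}\label{sec:upper}

The following statement implies the bound $\E[T]=O(\log\log m+n^4)$
of~\cite{bfgghm}.

\begin{theorem}\label{thm:main}
From every initial assignment, the protocol of Figure~\ref{fig:prot} satisfies
\[
 \E[T]\le\lg\lg m+21n^2+5 .
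\]
\end{theorem}

We first bound the expected potential after one round (Lemma~\ref{lem:step})
and draw two consequences (Corollaries~\ref{cor:sqrt} and~\ref{cor:drop}). We
then deal with the assignments for which they promise no progress
(Lemma~\ref{lem:escape}).

\begin{lemma}\label{lem:step}
For every assignment $x$,
\[
 n\,\E[\Phi(X')]\le\sum_k n_kn_{k+1}\,\frac{n_k+n_{k+1}}{n}
   +\sum_{g\ge2}2gN_g .
\]
\end{lemma}

\begin{proof}
We have $\E[\Phi(X')]=\sum_i(\E[X'_i]-\mu)^2+\sum_i\var(X'_i)$, and we bound
the two sums in turn.

If $x_i-x_j\ge2$, the expected number of tasks that move from $i$ to $j$ is
$x_i\cdot\frac1n(1-x_j/x_i)=(x_i-x_j)/n$. Since
$x_i+\frac1n\sum_j(x_j-x_i)=\mu$, a resource $i$ with load $k$ therefore has
\[
 \E[X'_i]=x_i+\frac1n\sum_{j:\,|x_j-x_i|\ge2}(x_j-x_i)
  =\mu+\frac{n_{k-1}-n_{k+1}}{n}.
\]
Hence
\[
 \sum_i(\E[X'_i]-\mu)^2\le\frac1{n^2}\sum_k n_k(n_{k-1}^2+n_{k+1}^2)
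  =\frac1{n^2}\sum_k n_kn_{k+1}(n_k+n_{k+1}).
\]

Next, $X'_i$ is a sum of independent indicators, one for each task. An
indicator with mean $p$ has variance at most $\min(p,1-p)$, so $\var(X'_i)$ is
at most the expected number of tasks that enter or leave~$i$. Each migration
involves two resources, so $\sum_i\var(X'_i)\le\frac2n\sum_{g\ge2}gN_g$.
\end{proof}

\begin{corollary}\label{cor:sqrt}
For every assignment $x$, $\E[\Phi(X')]\le\sqrt{2n\,\Phi(x)}$.
\end{corollary}

\begin{proof}
Since $n_k+n_{k+1}\le n$, the bound in Lemma~\ref{lem:step} is at most
$2\sum_{i<j}|x_i-x_j|$. By Cauchy--Schwarz and~\eqref{eq:pairs}, this is at
most $2\sqrt{(n^2/2)\cdot n\Phi(x)}=n\sqrt{2n\,\Phi(x)}$.
\end{proof}

\noindent\textbf{Definition:}\quad An assignment is \emph{split} if its loads
take exactly two values and these differ by~$2$. It is \emph{ordinary} if it
is neither split nor a Nash equilibrium.

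\begin{corollary}\label{cor:drop}
The expected drop $\Phi(x)-\E[\Phi(X')]$ is non-negative for every~$x$, and is
at least $2/(3n)$ if $x$ is ordinary.
\end{corollary}

\begin{proof}
Subtracting Lemma~\ref{lem:step} from~\eqref{eq:pairs} gives
\begin{equation}\label{eq:drop}
 n\bigl(\Phi(x)-\E[\Phi(X')]\bigr)\ \ge\ R(x):=
 \sum_k n_kn_{k+1}\,\frac{n-n_k-n_{k+1}}{n}+\sum_{g\ge3}g(g-2)N_g ,
\end{equation}
and every term of $R(x)$ is non-negative. Suppose that $x$ is ordinary. If
some gap is at least $3$, then $R(x)\ge3$. Otherwise the loads take exactly
three values $z,z+1,z+2$, and $R(x)=2n_zn_{z+1}n_{z+2}/n$. The three counts
are positive and one of them is at least $n/3$, so $R(x)\ge2/3$.
\end{proof}

Split assignments really are exceptional: from $x=(z+2,z)$ the expected drop
is only $2/(z+2)$. The next lemma shows that they do not last long.

\begin{lemma}\label{lem:escape}
If $x$ is split, then $X'$ is split with probability at most $3/5$.
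\end{lemma}

\begin{proof}
Note first that relocating a single task in a split assignment never gives a
split assignment. If $n\ge3$, it creates an odd gap between the task's old
resource and any resource not involved in the move. If $n=2$, it changes the
only gap from $2$ to $0$ or~$4$.

Let $x$ have $a$ resources of load $z+2$ and $b=n-a$ resources of load~$z$.
Only the $a(z+2)$ tasks on the heavier resources can move. Each of them goes
to any given lighter resource with probability $\rho=2/(n(z+2))\le1/n$. As
$(b+1)\rho\le1$, we may generate the round as follows. Each of these tasks
independently becomes \emph{active} with probability $(b+1)\rho$. Each active
task then chooses uniformly among $b+1$ destinations, namely its own resource
and the $b$ lighter ones. All other tasks stay where they are.

Since $a(b+1)\ge a+b=n$, the probability that no task is active is at most
\[
 \exp\bigl(-a(z+2)(b+1)\rho\bigr)=\exp\bigl(-2a(b+1)/n\bigr)\le e^{-2}.
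\]
Now condition on a non-empty set of active tasks, and on the destinations of
all but the first of them. This leaves $b+1\ge2$ equally likely values
of~$X'$. Any two of these differ by the relocation of a single task, so at
most one is split. Thus $X'$ fails to be split with probability at least
$(1-e^{-2})/2>2/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi_t=\E[\Phi(X(t))]$. Corollary~\ref{cor:sqrt} and Jensen's inequality
give $\phi_{t+1}/(2n)\le\sqrt{\phi_t/(2n)}$, so
$\phi_t/(2n)\le(m^2)^{2^{-t}}$. Hence $\phi_\tau\le4n$ for
$\tau=\lceil\lg\lg m\rceil+1$.

Let $p_t$ and $q_t$ be the probabilities that $X(t)$ is ordinary and split,
respectively, so that $\Pr(T>t)=p_t+q_t$. Corollary~\ref{cor:drop} gives
$p_t\le\frac{3n}{2}(\phi_t-\phi_{t+1})$, and telescoping yields
\[
 P:=\sum_{t\ge\tau}p_t\le\frac{3n}{2}\,\phi_\tau\le6n^2 .
\]
Since equilibria are absorbing, Lemma~\ref{lem:escape} gives
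$q_{t+1}\le p_t+\frac35q_t$. Iterating this and summing the geometric series,
we get $\sum_{t\ge\tau}q_t\le\frac52(q_\tau+P)\le\frac52(1+P)$. Therefore
\begin{equation}\label{eq:total}
 \E[T]\le\tau+\sum_{t\ge\tau}(p_t+q_t)\le\lg\lg m+5+\tfrac72P ,
\end{equation}
and $\frac72P\le21n^2$.
\end{proof}

\section{A sharper upper bound}\label{sec:sharper}

So far we have used only that $R(x)$ is at least a constant on ordinary
assignments. In fact it grows with the distance from equilibrium, and this
gives a better estimate of~$P$.

\begin{theorem}\label{thm:sharper}
From every initial assignment, $\E[T]\le\lg\lg m+16n\ln(4n+1)+5$.
\end{theorem}

\noindent\textbf{Definition:}\quad For an integer $z$, let
\[
 W_z(x)=\sum_i(x_i-z)(x_i-z-1)=\Phi(x)+n(\mu-z)(\mu-z-1),
\]
and let $W=W_{\lfloor\mu\rfloor}$.

\smallskip
The last term is non-positive for $z=\lfloor\mu\rfloor$ and non-negative for
every other integer~$z$. So $W\le\Phi$, $W\le W_z$ for all $z$, and $W-\Phi$
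is constant. Also, $W(x)$ is a sum of non-negative even integers, and it can
vanish only at an equilibrium. Thus $W(x)\ge2$ if $x$ is ordinary.

\begin{lemma}\label{lem:mult}
If $x$ is ordinary, then $\E[W(X')]\le\bigl(1-\frac1{3n}\bigr)W(x)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:drop} it is enough to show that $W(x)\le3R(x)$. Let $z$ be the
least load and $z+h$ the greatest.

If $h=2$, then $W(x)\le\min(W_z(x),W_{z+1}(x))=2\min(n_{z+2},n_z)$. The three
counts $n_z,n_{z+1},n_{z+2}$ are positive and one is at least $n/3$, so
$R(x)=2n_zn_{z+1}n_{z+2}/n\ge\frac23\min(n_{z+2},n_z)\ge W(x)/3$.

If $h\ge3$, consider the terms of $W_{z+1}(x)$. Loads $z+1$ and $z+2$
contribute nothing. A resource of load $z+g$ with $g\ge3$ contributes
$(g-1)(g-2)\le g(g-2)$; charge this to the pair that it forms with a fixed
least-loaded resource. A resource of load $z$ contributes $2\le h(h-2)$;
charge this to the pair that it forms with a fixed most-loaded resource. No
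pair is charged more than twice, so
$W(x)\le W_{z+1}(x)\le2\sum_{g\ge3}g(g-2)N_g\le2R(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharper}]
Let $\Psi=\ln(1+W)\ge0$. By Jensen's inequality and Corollary~\ref{cor:drop},
$\E[\Psi(X')]\le\Psi(x)$ for every~$x$. If $x$ is ordinary, then Jensen's
inequality, Lemma~\ref{lem:mult} and $W(x)\ge2$ give
\[
 \E[\Psi(X')]-\Psi(x)\le\ln\Bigl(1-\frac{W(x)}{3n(1+W(x))}\Bigr)
 \le-\frac{2}{9n}.
\]
Telescoping as before, we obtain
$P\le\frac{9n}{2}\,\E[\Psi(X(\tau))]\le\frac{9n}{2}\ln(1+\phi_\tau)
\le\frac{9n}{2}\ln(4n+1)$. Substituting this into~\eqref{eq:total} completes
the proof.
\end{proof}

\section{Summary}

The convergence theorem of~\cite{bfgghm} follows from one inequality for the
potential, summed over pairs of resources, together with a parity argument for
split assignments. The proof gives expected time $O(\log\log m+n^2)$, and a
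short refinement gives $O(\log\log m+n\log n)$. The lower bounds
of~\cite{bfgghm} show that the term $\log\log m$ is necessary and that the
dependence on $n$ is at least linear. We leave open whether the factor
$\log n$ can be removed.

\end{document}
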